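\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Counting integrable rational functions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

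\begin{abstract}
For a fixed polynomial $p$ we count the polynomials $q$ of bounded multidegree such that $q/p$ is in $L^r$ of the torus. Knese did this for $r=2$ and for denominators in two variables with no zeros in the bidisk. We extend his dimension theorem to every denominator in two variables and every $0<r\le\infty$. For $r=2$, the number of conditions on $q$ is half the sum of a real intersection number and the absolute winding numbers of the branches of $p$. The count is valid in explicit ranges of bidegrees, and examples show that the bounds are sharp.

For a denominator of degree $n$ in $d$ variables with finitely many zeros on the torus, we prove that the count stabilizes, and the ideal of numerators is generated, in degree $O(n^{d-1})$. The exponent $d-1$ is optimal, even for denominators with no zeros in the polydisk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

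Let $\D$ be the unit disk and $\T$ the unit circle. Write $\C[z]=\C[z_1,\dots,z_d]$, and let $\C[z]_k$ be the space of polynomials of multidegree at most $k=(k_1,\dots,k_d)$. For $0\ne p\in\C[z]$ and $0<r\le\infty$, put
\[
\I_p^r=\{q\in\C[z]:q/p\in L^r(\T^d)\},\qquad
\mcP_k^r=\I_p^r\cap\C[z]_k,\qquad
c_r(p)=\dim\C[z]/\I_p^r.
\]
If $c_r(p)$ is finite, then
\begin{equation}\label{count}
\dim\mcP_k^r=(k_1+1)\cdots(k_d+1)-c_r(p)
\end{equation}
once all the $k_j$ are large. To make use of this, one has to answer two questions.

\begin{question}\label{qa}
What is $c_r(p)$?
\end{question}

\begin{question}\label{qb}
From which degree on is \eqref{count} true, and in which degree is $\I_p^r$ generated?
\end{question}

If $d=2$ and $p$ has bidegree $(n,m)$, let $\tilde p(z)=z_1^nz_2^m\overline{p(1/\bar z_1,1/\bar z_2)}$. One calls $p$ \emph{semi-stable} if it does not vanish in $\D^2$ and is coprime to $\tilde p$. Our starting point is the following result.

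\begin{theorem}[Knese {\cite[Theorem B and Section 13]{K15}}]\label{knese}
Let $p$ be semi-stable of bidegree $(n,m)$, and let $N_{\T^2}(p,\tilde p)$ be the sum of the intersection multiplicities of $p$ and $\tilde p$ at points of $\T^2$. For $(j,k)\ge(n-1,m-1)$,
\[
\dim\mcP^2_{j,k}=(j+1)(k+1)-\tfrac12N_{\T^2}(p,\tilde p).
\]
\end{theorem}

The local theory of semi-stable denominators has since been developed much further. Bickel, Knese, Pascoe and Sola \cite{BKPS} and Koll\'ar \cite{Kollar} described the numerators of locally bounded quotients. Knese \cite{K24} then described the local $L^r$ ideals for $1\le r\le\infty$ and found their codimensions, which answers Question~\ref{qa} for these $p$ and $r$. Bounded quotients at smooth zeros in more variables are studied in \cite{BKPS2}. Without stability there are tests for local integrability \cite{Pramanik,Saito}, but we know of no counterpart of Theorem~\ref{knese}.

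In two variables we allow every $p$ and every $r$, after cancelling the factors that all numerators must share. Call $p$ \emph{$r$-reduced} if each irreducible factor of $p$ with infinitely many zeros on $\T^2$ has multiplicity less than $1/r$. For $r\ge1$ this just says that $p$ has finitely many zeros on $\T^2$. A factor $f$ that violates the condition vanishes on an arc of $\T^2$ near which $1/p\notin L^r$. Every element of $\I_p^r$ vanishes on this arc, so $\I_p^r=f\,\I_{p/f}^r$. Thus it is enough to consider $r$-reduced $p$.

Suppose $p$ has finitely many zeros on $\T^2$. We regard $\T^2$ as the set of real points for the conjugation $z\mapsto(1/\bar z_1,1/\bar z_2)$. Blow up real points of the curve $p=0$, and of its strict transforms, until none is left (see Section~\ref{secblow}). Let $P_1,P_2,\dots$ be the centers, and let $\mu_i$ be the multiplicity of the strict transform at $P_i$. Write $i\to j$ if $P_i$ lies on the strict transform of the $j$-th exceptional curve, and set
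\[
a_i=2+\sum_{j:\,i\to j}(a_j-1),\qquad
\rho_j=\mu_j-\sum_{i:\,i\to j}\mu_i,\qquad
N_\R(p)=\sum_i\mu_i^2.
\]
Next, factor $p$ into irreducible holomorphic germs at each zero $\zeta\in\T^2$. Each factor $f$ has a winding number $\wind(f)$ along a small circle about $\zeta$ in $\T^2$. Let $W(p)$ be the sum of $|\wind(f)|$ over all zeros and all factors, repeated according to multiplicity. Finally, put $g_r(a)=\lceil a/r\rceil-1$ for $r<\infty$, and $g_\infty(a)=0$.

\begin{introthm}\label{thmA}
Let $p\in\C[z_1,z_2]$ have finitely many zeros on $\T^2$. Then
\[
c_2(p)=\tfrac12\bigl(N_\R(p)+W(p)\bigr).
\]
More generally, for $1\le r\le\infty$,
\begin{equation}\label{cr}
c_r(p)=\sum_i\frac{\mu_i(\mu_i+1)}2-\sum_i\rho_i\,g_r(a_i).
\end{equation}
\end{introthm}

For semi-stable $p$ one has $W(p)=0$ and $N_\R(p)=N_{\T^2}(p,\tilde p)$, and \eqref{cr} is another form of the count in \cite{K24}. For $r<1$, where curves of zeros can occur, Proposition~\ref{minformula} gives $c_r(p)$ as the minimum of an explicit quadratic function. Our answer to Question~\ref{qb} in two variables is as follows.

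\begin{introthm}\label{thmB}
Let $0<r\le\infty$, and let $p$ be $r$-reduced of bidegree $(n,m)\ge(1,1)$. Then $c_r(p)$ is finite. The formula
\[
\dim\mcP^r_{j,k}=(j+1)(k+1)-c_r(p)
\]
holds, and $\mcP^r_{j+1,k+1}$ generates $\I_p^r$, in each of the following cases.
\begin{enumerate}
\item[(i)] $(j,k)\ge(2n-1,2m-1)$.
\item[(ii)] $p$ is coprime to $\tilde p$, and $(j,k)\ge(2n-1,m-1)$ or $(j,k)\ge(n-1,2m-1)$.
\item[(iii)] $p$ is semi-stable, $(j,k)\ge(n-1,m-1)$, and
\[
(j-n+2)(k-m+2)>c_r(p)-c_2(p).
\]
\end{enumerate}
\end{introthm}

For every $(n,m)$ and every $r\ge2$ there is a $p$, coprime to $\tilde p$, for which the formula fails at \emph{all} bidegrees outside the range (ii). In particular it can fail at $(2n-2,2m-2)$. See Section~\ref{secex}. The inequality in (iii) is automatic for $r\le2$. For $r>2$ its right side is at most $(r-2)nm$ (Corollary~\ref{stablecor}), and the sign $>$ cannot be replaced by $\ge$ (Example~\ref{exhyper}).

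In more variables, a range that is linear in the degree of $p$ is impossible. We determine the correct order.

\begin{introthm}\label{thmC}
Let $d\ge2$ and $0<r\le\infty$.
\begin{enumerate}
\item[(i)] Let $p$ have degree at most $n\ge1$ in each variable and finitely many zeros on $\T^d$. If all $k_j\ge2d(2dn+2)^{d-1}$, then \eqref{count} holds and $\mcP_k^r$ generates $\I_p^r$.
\item[(ii)] Let $d\ge3$. There is $M=M(d,r)$ with the following property. For every integer $N\ge2$ there is a $p$ of degree at most $10MN$ in each variable, with no zeros in $\D^d$ and finitely many on $\T^d$, such that both conclusions of (i) fail whenever all $k_j<N^{d-1}$.
\end{enumerate}
\end{introthm}

For $d\ge3$ we do not obtain a closed formula for $c_r(p)$, and we do not treat infinite zero sets.

\section{Overview of the paper}

Call a multidegree $k$ \emph{regular} for an ideal $J\subset\C[z]$ if $\C[z]_k+J=\C[z]$. By rank and nullity, \eqref{count} holds exactly when $k$ is regular for $\I_p^r$. Section~\ref{secreg} collects what we need about this notion.

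The proof of Theorem~\ref{knese} uses orthogonal decompositions that depend on stability. We work instead on the blown-up surface of Section~\ref{secblow}. In Section~\ref{secA}, the Riemann--Roch theorem gives $c_r(p)$ up to a cohomological error. This is the mechanism behind the Hoskin--Deligne formula and unloading \cite{Casas}, and it has been applied to complex multiplier ideals in \cite{AADG}. The points specific to our problem are that the error vanishes for $r\ge1$, and that for $r=2$ the rounding terms are winding numbers.

Theorem~\ref{thmB} is proved in Section~\ref{secB}. Only its third part uses Theorem~\ref{knese}. Section~\ref{secC} proves Theorem~\ref{thmC}(i) by projecting to planes. Section~\ref{secexamples} contains further examples, among them the one that proves Theorem~\ref{thmC}(ii). Standard facts on curves, surfaces and sheaf cohomology can be found in \cite{Hartshorne}.

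\section{Example: $p_0(z)=(z_1-1)+i(z_2-1)$}\label{secex}

This polynomial vanishes on $\T^2$ at $(1,1)$ and $(i,-i)$. In angular coordinates its linear parts at these points are $i\theta_1-\theta_2$ and $-\theta_1+i\theta_2$. So $|p_0|$ is comparable to the distance from its zeros, and for $r\ge2$ we have $q/p_0\in L^r$ exactly when $q$ vanishes at both. Hence $c_r(p_0)=2$. This agrees with Theorem~\ref{thmA}, since $N_\R(p_0)=W(p_0)=2$. On the other hand $p_0$ and $\tilde p_0$ are coprime and $\frac12N_{\T^2}(p_0,\tilde p_0)=1$. Thus the constant in Theorem~\ref{knese} has to change when stability is dropped. The next lemma shows that the range has to change too.

\begin{lemma}\label{subst}
Let $f\in\C[z_1,z_2]$ have $c_r(f)<\infty$, and let $p(z)=f(z_1^u,z_2^v)$ with $u,v\ge1$. Then $c_r(p)=uv\,c_r(f)$. If $(j,k)$ is regular for $\I_p^r$, then
\[
\lfloor(j+1)/u\rfloor\,\lfloor(k+1)/v\rfloor\ge c_r(f).
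\]
\end{lemma}

\begin{proof}
Write $q=\sum z_1^\alpha z_2^\beta q_{\alpha\beta}(z_1^u,z_2^v)$ with $0\le\alpha<u$ and $0\le\beta<v$. Each summand is a linear combination of rotations of $q$ by roots of unity that preserve $p$. So $q\in\I_p^r$ if and only if every $q_{\alpha\beta}\in\I_f^r$, and $\C[z]/\I_p^r$ is a direct sum of $uv$ copies of $\C[z]/\I_f^r$. The product in the statement counts the monomials of $\C[z]_{j,k}$ that map to the copy with index $(u-1,v-1)$.
\end{proof}

The polynomial $p(z)=p_0(z_1^n,z_2^m)$ is coprime to $\tilde p$. For $r\ge2$, a regular bidegree must satisfy $\lfloor(j+1)/n\rfloor\lfloor(k+1)/m\rfloor\ge2$. This is exactly the range in Theorem~\ref{thmB}(ii).

\section{Background: regular degrees}\label{secreg}

Regularity persists if the degree or the ideal is enlarged. The following is an affine form of familiar properties of Castelnuovo--Mumford regularity; compare \cite{Sidman}. Put $\mathbf1=(1,\dots,1)$.

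\begin{lemma}\label{reg}
If $k$ is regular for $J$, then $J\cap\C[z]_{k+\mathbf1}$ generates $J$. If also $l$ is regular for $J'$, then $k+l+\mathbf1$ is regular for $JJ'$.
\end{lemma}

\begin{proof}
Let $J_0$ be the ideal generated by $J\cap\C[z]_{k+\mathbf1}$. Regularity gives $z_j\C[z]_k\subset\C[z]_k+J_0$ for each $j$. So $\C[z]_k+J_0$ is an ideal containing $1$, and $J=(J\cap\C[z]_k)+J_0=J_0$. Now write an element of $J$ in terms of these generators and reduce the coefficients modulo $J'$. This gives $J\subset\C[z]_{k+l+\mathbf1}+JJ'$, and the second claim follows.
\end{proof}

From here through Section~\ref{secB} we take $d=2$ and $X=\mathbb P^1\times\mathbb P^1$. We identify $H^0(X,\mcO(j,k))$ with $\C[z]_{j,k}$. The higher cohomology of $\mcO(j,k)$ vanishes for $j,k\ge-1$. The next lemma uses the duality that underlies the Cayley--Bacharach theorem \cite{EGH}.

\begin{lemma}\label{ci}
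Let $f$ have bidegree $(n,m)\ge(1,1)$, and let $g\in\C[z]_{n,m}$ be coprime to $f$. Let $(j,k)\ge(n-1,m-1)$. Suppose that a nonzero linear functional $\lambda$ on $\C[z]$ vanishes on $\langle f,g\rangle+\C[z]_{j,k}$. Then $(j,k)\le(2n-2,2m-2)$. Moreover, $q\mapsto\lambda(hq)$ is nonzero for every nonzero $h\in\C[z]_{j-n+1,k-m+1}$.
\end{lemma}

\begin{proof}
View $f$ and $g$ as sections of $\mcO(n,m)$. The divisor of $f$ contains no line at infinity, so they define a finite subscheme $S\subset X$. Let $\mathcal S$ be its ideal sheaf. The Koszul sequence
\[
0\to\mcO(j-2n,k-2m)\to\mcO(j-n,k-m)^{\oplus2}\to\mathcal S(j,k)\to0
\]
and Serre duality give
\begin{equation}\label{dual}
H^1(\mathcal S(j,k))^*\cong H^2(\mcO(j-2n,k-2m))^*\cong\C[z]_{2n-2-j,\,2m-2-k}.
\end{equation}
The space $\C[z]/\langle f,g\rangle$ is the summand of $H^0(\mcO_S(j,k))$ that belongs to the points of $S\cap\C^2$. Extend $\lambda$ by zero on the other summands. It descends to a nonzero functional on the cokernel of $\C[z]_{j,k}\to H^0(\mcO_S(j,k))$, which is $H^1(\mathcal S(j,k))$. By \eqref{dual} it corresponds to a nonzero polynomial $w$ of bidegree at most $(2n-2-j,2m-2-k)$. This proves the first claim.

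All these maps commute with multiplication by $h$. So at bidegree $(n-1,m-1)$ the functional $\lambda(h\,\cdot)$ corresponds to $hw$, which is not zero.
\end{proof}

\section{Background: real blow-ups}\label{secblow}

The antiholomorphic involution $\sigma(z)=(1/\bar z_1,1/\bar z_2)$ of $X$ has fixed set $\T^2$. Points fixed by $\sigma$ are called \emph{real}, and so are local coordinates in which $\sigma$ is complex conjugation. The involution lifts to the blow-up at a real point, and the real points of the exceptional curve form a circle. Let $C_0\subset X$ be the closure of the curve $p=0$, taken with multiplicities.

A \emph{real resolution} of $p$ is a composition $\pi:Y\to X$ of blow-ups at real points such that, near each real point of $Y$, there are real coordinates in which $p\circ\pi$ and the Jacobian of $\pi$ are both monomials times units. To obtain one, let $B$ be the reduced curve $C_0\cup\sigma C_0$. Carry out the embedded resolution of $B$ at real points only. Then blow up once more each real crossing whose two branches are exchanged by $\sigma$.

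If $p$ has finitely many zeros on $\T^2$, we always use the procedure in the introduction. To see that it stops, note that each strict transform of $B$ is $\sigma$-invariant and has the same finite set of real points as the strict transform of $C_0$. A smooth real point of an invariant curve lies on an arc of real points. So every center is a singular point of a strict transform of $B$, and a reduced curve has only finitely many infinitely near singular points. At the end only exceptional curves pass through real points, so we have a real resolution.

Let $E_i$ and $E_i^*$ be the strict and total transforms in $Y$ of the $i$-th exceptional curve. The $E_i^*$ are a basis for the group of exceptional divisors, and
\[
E_i^*\cdot E_j^*=-\delta_{ij},\qquad E_j=E_j^*-\sum_{i\to j}E_i^*.
\]
Let $v_i(q)$ be the order of $q\circ\pi$ along $E_i$, and put $D_q=\sum v_i(q)E_i$. Then $\pi^*C_0=C+D_p$, where $C$ is the strict transform, and
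\begin{equation}\label{inter}
D_p=\sum\mu_iE_i^*,\qquad C\cdot E_i^*=\mu_i,\qquad C\cdot E_i=\rho_i.
\end{equation}
The divisor of the Jacobian is
\begin{equation}\label{jac}
K=K_Y-\pi^*K_X=\sum E_i^*=\sum(a_i-1)E_i.
\end{equation}
For $D=\sum d_iE_i$ with $d_i\in\Z$, put
\[
J(D)=\{q\in\C[z]:v_i(q)\ge d_i\text{ for all }i\}.
\]
This ideal has finite codimension, and the corresponding ideal sheaf on $X$ is $\pi_*\mcO_Y(-D)$. The following is the usual change of variables criterion; compare \cite[Proposition 1]{Saito}.

\begin{lemma}\label{test}
Let $p$ be $r$-reduced, and put $G=\sum g_r(a_i)E_i$. Then $\I_p^r=J(D_p-G)$. In particular $c_r(p)<\infty$.
\end{lemma}

\begin{proof}
Let $r<\infty$. Then $q/p\in L^r(\T^2)$ if and only if $|(q/p)\circ\pi|^r|\operatorname{Jac}\pi|$ is integrable on the compact real locus of $Y$. Near a general real point of $E_i=\{s=0\}$, this function is comparable to $|s|^{r(v_i(q)-v_i(p))+a_i-1}$. So integrability forces $v_i(p)-v_i(q)<a_i/r$, that is, $v_i(p)-v_i(q)\le g_r(a_i)$.

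Conversely, assume these inequalities. Near any real point the integrand is at most a constant times $|s|^\alpha|t|^\beta$. An exceptional axis $E_i$ has exponent $a_i-1-rg_r(a_i)>-1$. An axis that lies in a component of $C$ of multiplicity $e$ has exponent $-re$, which exceeds $-1$ because that component has infinitely many real points. Any other axis has exponent $0$. So the integral converges. For $r=\infty$, apply the same argument to $(q/p)\circ\pi$ itself.
\end{proof}

\section{The codimension of $\I_p^r$ and Theorem~\ref{thmA}}\label{secA}

For an exceptional divisor $D$, let $h(D)$ be the length of the finitely supported sheaf $R^1\pi_*\mcO_Y(-D)$.

\begin{lemma}\label{rr}
Let $D=\sum\nu_iE_i^*$ with $\nu_i\in\Z$.
\begin{enumerate}
\item[(a)] $\codim J(D)+h(D)=\frac12\sum\nu_i(\nu_i+1)$.
\item[(b)] If $h(D)=0$, then $h(D+D_q)=0$ for every nonzero $q\in\C[z]$.
\end{enumerate}
\end{lemma}

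\begin{proof}
By Riemann--Roch,
\[
\chi(\mcO_Y(-D))=1+\tfrac12D\cdot(D+K_Y)=1-\tfrac12\sum\nu_i(\nu_i+1).
\]
By the Leray spectral sequence, the same number equals $1-\codim J(D)-h(D)$. This proves (a).

Over $\C^2$, multiplication by $q$ gives an exact sequence
\[
0\to\mcO_Y(-D)\to\mcO_Y(-D-D_q)\to\mathcal Q\to0,
\]
where $\mathcal Q$ is supported on the strict transform of $q=0$. The map $\pi$ is finite on that curve, so $R^1\pi_*\mathcal Q=0$. This proves (b).
\end{proof}

\begin{prop}\label{minformula}
Let $0<r\le\infty$ and let $p$ be $r$-reduced. On any real resolution,
\[
c_r(p)=\min\Bigl\{\tfrac12\sum\nu_i(\nu_i+1):\nu_i\in\Z,\ \sum\nu_iE_i^*\ge D_p-G\Bigr\}.
\]
\end{prop}

\begin{proof}
If $D\ge D_p-G$, then $J(D)\subset\I_p^r$. So $c_r(p)$ is at most the minimum, by Lemma~\ref{rr}(a). A general linear combination $q$ of generators of $\I_p^r$ minimizes all the $v_i$ on this ideal at once. Then $D_q\ge D_p-G$ and $J(D_q)=\I_p^r$. Since $h(0)=0$, Lemma~\ref{rr}(b) gives $h(D_q)=0$. Thus $D=D_q$ gives equality.
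\end{proof}

For $r\ge1$ the minimum is attained at $D_p-G$ itself.

\begin{proof}[Proof of \eqref{cr}]
Since $r\ge1$, we have $g_r(1)=0$. Also
\[
g_r(a'+a'')-g_r(a')-g_r(a'')\in\{0,1\}
\]
for all positive integers $a',a''$. At most two exceptional curves pass through $P_i$. We have $a_i=a'+a''$, where $a',a''$ are the numbers $a_j$ of these curves and a missing number is replaced by $1$. Consequently
\[
G=\sum\varepsilon_iE_i^*,\qquad\text{where}\quad
\varepsilon_i=g_r(a_i)-\sum_{j:\,i\to j}g_r(a_j)\in\{0,1\}.
\]
For $D=-G$ the right side of Lemma~\ref{rr}(a) is therefore zero. Both terms on the left are nonnegative, so $h(-G)=0$. By Lemma~\ref{rr}(b), $h(D_p-G)=0$. Lemmas~\ref{test} and~\ref{rr}(a) now give
\[
c_r(p)=\tfrac12\sum(\mu_i-\varepsilon_i)(\mu_i-\varepsilon_i+1)
=\tfrac12\sum\mu_i(\mu_i+1)-\sum\varepsilon_i\mu_i.
\]
By \eqref{inter}, the last sum is $C\cdot G=\sum\rho_ig_r(a_i)$.
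\end{proof}

It remains to bring in the winding numbers.

\begin{lemma}\label{winding}
If $p$ has finitely many zeros on $\T^2$, then $W(p)=\sum_{a_i\text{ even}}\rho_i$.
\end{lemma}

\begin{proof}
Let $f$ be an irreducible factor of the germ of $p$ at $\zeta\in\T^2$. The strict transform of $f=0$ meets the exceptional locus in a single point, which is not real. Crossings of exceptional curves are real, so this point lies on just one $E_i$. Let $\rho$ be the intersection multiplicity there. By \eqref{inter}, it is enough to show that $|\wind(f)|$ equals $\rho$ if $a_i$ is even and $0$ if $a_i$ is odd.

Let $U\subset\T^2$ be a small closed disk about $\zeta$, and let $\hat U$ be its preimage in the real locus of $Y$. Near each point of $\hat U$, the function $f\circ\pi$ is a real monomial times a unit. So $\eta=\Ima\,d\log(f\circ\pi)$ extends to a smooth closed form on $\hat U$. We claim that for each $E_j$ over $\zeta$,
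\begin{equation}\label{period}
\int_{E_j(\R)}\eta=\pm\pi\rho\,\delta_{ij},
\end{equation}
where $E_j(\R)$ is the circle of real points. Choose a rational function $w$ on $Y$ that is real at real points and has order one along $E_j$. Then $(f\circ\pi)w^{-v_j(f)}$ restricts to a nonzero rational function $\varphi$ on $E_j\cong\mathbb P^1$, and $\eta=\Ima(d\varphi/\varphi)$ on $E_j(\R)$ off a finite set. The integral of this form is $\pi$ times the difference between the degrees of $\operatorname{div}\varphi$ on the two halves of $E_j\setminus E_j(\R)$. Now $\operatorname{div}\varphi$ is a $\sigma$-invariant divisor plus the intersection of $E_j$ with the strict transform of $f=0$. This proves \eqref{period}.

Cut $\hat U$ along the circles $E_j(\R)$, and orient it by pulling back the orientation of $U\setminus\{\zeta\}$. Near a point of $E_j=\{s=0\}$ the Jacobian is a unit times $s^{a_j-1}t^{b-1}$. Here $b=a_l$ at a crossing with $E_l$, and $b=1$ elsewhere. The numbers $a_j,a_l$ at a crossing are coprime, by induction from the rule $a_i=a'+a''$.

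If $a_j$ is odd, the orientation extends across $E_j(\R)$ away from the crossings. The two sides of the cut then cancel in Stokes' formula. If $a_j$ is even, then $b$ is odd and the orientation is $\pm\operatorname{sgn}(s)\,ds\wedge dt$. The two sides then induce the same direction on $E_j(\R)$, and this direction does not change at crossings. Hence
\[
2\pi\wind(f)=\sum_{a_j\text{ even}}\pm2\int_{E_j(\R)}\eta,
\]
where the sum is over curves above $\zeta$. Now apply \eqref{period}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
By \eqref{inter} and \eqref{jac},
\begin{equation}\label{summu}
\sum\mu_i=C\cdot K=\sum\rho_i(a_i-1).
\end{equation}
So \eqref{cr} gives $2c_2(p)=N_\R(p)+\sum\rho_i(a_i-1-2g_2(a_i))$. The number $a-1-2g_2(a)$ is $1$ for even $a$ and $0$ for odd $a$. Lemma~\ref{winding} finishes the proof.
\end{proof}

\begin{corollary}\label{stablecor}
Let $p$ be semi-stable of bidegree $(n,m)$. Then $W(p)=0$ and $N_\R(p)=N_{\T^2}(p,\tilde p)$. For $2<r<\infty$, we have $c_r(p)-c_2(p)\le(r-2)nm$.
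\end{corollary}

\begin{proof}
A small circle about a zero $\zeta$ can be pushed radially into the intersection of $\D^2$ with a small ball about $\zeta$. This set is convex and contains no zeros, so all winding numbers vanish. Theorem~\ref{knese} gives $c_2(p)=\frac12N_{\T^2}(p,\tilde p)\le nm$, and the second claim follows from Theorem~\ref{thmA}.

By Lemma~\ref{winding}, $a_i=2L_i+1$ is odd whenever $\rho_i>0$. For these $i$ put $\delta_i=L_i-g_r(a_i)$. We have $r(g_r(a_i)+1)\ge a_i$, that is, $(r-2)L_i\ge1+r(\delta_i-1)$. Since $\delta_i$ is an integer, it follows that $\delta_i\le(r-2)L_i$. By \eqref{cr} and \eqref{summu},
\[
c_r(p)-c_2(p)=\sum\rho_i\delta_i\le\frac{r-2}2\sum\mu_i\le(r-2)c_2(p)\le(r-2)nm.\qedhere
\]
\end{proof}

\section{The range of bidegrees and Theorem~\ref{thmB}}\label{secB}

Lemma~\ref{ci} does not apply to $p$ and $\tilde p$ when they have a common factor. We handle this by treating one irreducible factor at a time.

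\begin{lemma}\label{irred}
Let $p$ be irreducible of bidegree $(n,m)\ge(1,1)$, with finitely many zeros on $\T^2$. Then $(2n-1,2m-1)$ is regular for $\I_p^\infty$.
\end{lemma}

\begin{proof}
Since $|p|=|\tilde p|$ on $\T^2$, we have $\langle p,\tilde p\rangle\subset\I_p^\infty$. If $p$ and $\tilde p$ are coprime, use Lemma~\ref{ci}. Otherwise $\sigma C_0=C_0$, and every $\mu_i\ge2$ by Section~\ref{secblow}. The arithmetic genus of the irreducible curve $C$ is nonnegative, so
\[
\sum\mu_i\le\sum\mu_i(\mu_i-1)\le2(n-1)(m-1).
\]
Let $H_{j,k}$ be the pullback to $Y$ of the class of $\mcO(j,k)$, and put
\[
\mathcal F=\mcO_Y(H_{2n-1,2m-1}-D_p)=\mcO_Y(H_{n-1,m-1}+C).
\]
By adjunction, the degree of $\mathcal F|_C$ exceeds that of the dualizing sheaf of $C$ by
\[
(H_{n+1,m+1}-K)\cdot C=2nm+n+m-\sum\mu_i>0.
\]
Thus $H^1(\mathcal F|_C)=0$. The kernel of $\mathcal F\to\mathcal F|_C$ is $\mcO_Y(H_{n-1,m-1})$, which also has no $H^1$. Hence $H^1(Y,\mathcal F)=0$, and its subspace $H^1(X,\pi_*\mathcal F)$ vanishes too. This says that $\C[z]_{2n-1,2m-1}$ maps onto $\C[z]/J(D_p)$. Finally, $J(D_p)=\I_p^\infty$ by Lemma~\ref{test}.
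\end{proof}

\begin{lemma}\label{sqfree}
Let $f$ be square-free of bidegree $(n,m)\ge(1,1)$, and let $0<s<1$. Then $(2n-1,2m-1)$ is regular for $\I_f^s$.
\end{lemma}

\begin{proof}
For almost every $z_2\in\T$, the function $\partial_1f/f$ is a sum of at most $n$ terms $1/(z_1-\alpha)$. Their $L^s(\T)$ integrals are bounded uniformly in $\alpha\in\C$. So $\partial_1f\in\I_f^s$, and likewise $\partial_2f\in\I_f^s$. A general linear combination $g$ of these derivatives is coprime to $f$. Apply Lemma~\ref{ci} to $\langle f,g\rangle\subset\I_f^s$.
\end{proof}

If the polynomial in either lemma depends on only one variable, then the ideal in question is all of $\C[z]$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemmas~\ref{test} and~\ref{reg}, we need only show that $(j,k)$ is regular for $\I_p^r$.

(i) Since $p$ is $r$-reduced, we can write $p=p_1\cdots p_t\,f_1\cdots f_e$. Here the $p_l$ are irreducible with finitely many zeros on $\T^2$, the $f_l$ are square-free, and either $e=0$ or $s=er<1$. By H\"older's inequality,
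\[
\I_{p_1}^\infty\cdots\I_{p_t}^\infty\,\I_{f_1}^s\cdots\I_{f_e}^s\subset\I_p^r.
\]
Discard the unit ideals on the left. Lemmas~\ref{irred}, \ref{sqfree} and~\ref{reg} show that $(2n-1,2m-1)$ is regular for the product.

(ii) Apply Lemma~\ref{ci} to $\langle p,\tilde p\rangle\subset\I_p^r$.

(iii) By Theorem~\ref{knese},
\begin{equation}\label{l2reg}
\C[z]_{n-1,m-1}+\I_p^2=\C[z].
\end{equation}
If $r\le2$, then $\I_p^2\subset\I_p^r$ and we are done. Let $r>2$, and suppose that a functional $\lambda\ne0$ vanishes on $\I_p^r+\C[z]_{j,k}$. Consider the linear map
\[
\C[z]_{j-n+1,k-m+1}\to(\I_p^2/\I_p^r)^*,\qquad h\mapsto\lambda(h\,\cdot).
\]
By hypothesis its domain has larger dimension than its target, so its kernel contains some $h\ne0$. Then $\lambda(h\,\cdot)$ vanishes on both summands in \eqref{l2reg}. This contradicts Lemma~\ref{ci}.
\end{proof}

\section{Several variables and Theorem~\ref{thmC}}\label{secC}

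Let $p$ be as in Theorem~\ref{thmC}(i). Rotate the variables so that no zero on $\T^d$ has a coordinate equal to $-1$. Put
\[
z_j=\frac{1+ix_j}{1-ix_j},\qquad\Pi(x)=\prod_j(1-ix_j),\qquad P(x)=\Pi(x)^np(z(x)).
\]
The polynomial $P$ has a finite set $\Sigma$ of real zeros. On $\R^d$, the function $F=|P|^2$ is a polynomial of total degree at most $\Delta=2dn$, and $F\to\infty$ at infinity. Let $J\subset\C[x]$ be the ideal of those $Q$ that satisfy $|Q|=O(|P|)$ on each compact subset of $\R^d$. Degrees in $x$ will be total degrees.

We shall find elements of $J$ of degree $O(n^{d-1})$ with finitely many common complex zeros. The first step uses a deformation that is standard in effective real algebraic geometry; see \cite{JP}.

\begin{lemma}\label{elim}
For every linear surjection $\Lambda:\R^d\to\R^2$ there is a nonzero polynomial $R$ in two variables, of degree at most $(\Delta+2)^{d-1}$, such that $R\circ\Lambda\in J$.
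\end{lemma}

\begin{proof}
For $d=2$ take $R\circ\Lambda=F$. Otherwise choose linear coordinates $(\xi,y)\in\R^2\times\R^{d-2}$ with $\Lambda=\xi$. For $\epsilon\ge0$ put
\[
F_\epsilon=F+\epsilon\sum_jy_j^{\Delta+2},\qquad\phi_\epsilon(\xi)=\min_yF_\epsilon(\xi,y).
\]
Since $F\le F_\epsilon$ and $F_\epsilon\to F$ pointwise, we have $\phi_\epsilon(\xi)\to\phi_0(\xi)$ as $\epsilon\to0$.

For $\epsilon>0$, the equation $\partial_{y_j}F_\epsilon=0$ lets us replace $y_j^{\Delta+1}$ by $-\partial_{y_j}F/((\Delta+2)\epsilon)$. This lowers the total degree in $(\xi,y)$. Hence, modulo these equations,
\[
F_\epsilon\,y^\alpha\equiv\sum_\beta A_{\alpha\beta}(\epsilon,\xi)\,y^\beta,
\qquad\alpha,\beta\in\{0,\dots,\Delta\}^{d-2},
\]
where $A_{\alpha\beta}\in\R[\epsilon^{\pm1},\xi]$ and $\deg_\xi A_{\alpha\beta}\le\Delta+2+|\alpha|-|\beta|$. So $\det(tI-A)$ has degree at most $(\Delta+2)(\Delta+1)^{d-2}$ in $\xi$. It vanishes at $t=\phi_\epsilon(\xi)$, because a minimizer $y$ gives the eigenvector $(y^\beta)_\beta\ne0$.

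Let $\Phi(\xi,t)\not\equiv0$ be the coefficient of the lowest power of $\epsilon$ in this determinant. Dividing by that power and letting $\epsilon\to0$, we get $\Phi(\xi,\phi_0(\xi))=0$. Write $\Phi=t^l(R(\xi)+tR_1(\xi,t))$ with $R\ne0$. For $\xi\notin\Lambda(\Sigma)$ we have $0<\phi_0(\xi)\le F(\xi,y)$, and therefore
\[
|R(\xi)|=\phi_0(\xi)\,|R_1(\xi,\phi_0(\xi))|=O(F(\xi,y))
\]
on compact sets. By continuity the bound also holds over $\Lambda(\Sigma)$. Since $F=O(|P|)$ on compact sets, $R\circ\Lambda\in J$.
\end{proof}

\begin{lemma}\label{finitebase}
The elements of $J$ of degree at most $T=2(\Delta+2)^{d-1}$ have finitely many common zeros in $\C^d$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\C^d$ be an irreducible algebraic curve. We must find such an element that does not vanish identically on $\Gamma$. If $\Gamma\cap\R^d$ is infinite, take $P$.

Suppose that $\Gamma\cap\R^d$ is finite. A general linear map $\Lambda:\C^d\to\C^2$ is finite on $\Gamma\cup\bar\Gamma$ and birational onto its image. Real matrices are Zariski dense, so we may take $\Lambda$ real and surjective. All but finitely many points of the image have a single preimage in $\Gamma\cup\bar\Gamma$, and if such a point is real then so is its preimage. Thus $\Lambda(\Gamma)$ has finitely many real points. Let $f$ be its irreducible equation.

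There is a polynomial $f^*$, not divisible by $f$, with $\deg f^*\le2\deg f$ and $|f^*|=O(|f|)$ on compact subsets of $\R^2$. Indeed, if the polynomial $\bar f$ with conjugate coefficients is not a multiple of $f$, take $f^*=\bar f$. Otherwise we may assume that $f$ is real. It has finitely many real zeros, so it has constant sign on $\R^2$. Taylor's formula then gives $|\nabla f|^2=O(|f|)$ on compact sets, and we take for $f^*$ the square of a nonzero partial derivative.

Take $R$ from Lemma~\ref{elim} and write $R=f^eR_0$ with $f\nmid R_0$. Then $((f^*)^eR_0)\circ\Lambda$ lies in $J$, has degree at most $T$, and does not vanish identically on $\Gamma$.
\end{proof}

We also use the following theorem on B\'ezoutians.

\begin{theorem}[Scheja--Storch {\cite[\S3]{SS}}]\label{bezoutian}
Let $f_1,\dots,f_d\in\C[x_1,\dots,x_d]$ have finitely many common zeros in $\C^d$, and put $\mathcal A=\C[x]/\langle f_1,\dots,f_d\rangle$. Choose polynomials $b_{ij}$ with $f_i(x)-f_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j)$, and write $\det(b_{ij})=\sum_lU_l(x)V_l(y)$. Then $\lambda\mapsto\sum_l\lambda(V_l)U_l$ is an isomorphism from the dual space $\mathcal A^*$ onto $\mathcal A$.
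\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
By Lemma~\ref{finitebase}, $d$ general elements $f_1,\dots,f_d\in J$ of degree at most $T$ have finitely many common zeros. In Theorem~\ref{bezoutian} we can take $\deg b_{ij}\le T-1$. So every polynomial is congruent modulo $J$ to one of degree at most $T'=d(T-1)$.

Now let $q\in\C[z]$. Choose a polynomial $Q$ that agrees with $\Pi^{T'}q(z(x))$ to high order at each point of $\Sigma$. By the \L ojasiewicz inequality, their difference is $O(|P|)$ near $\Sigma$ in $\R^d$. Choose $Q_1\equiv Q$ modulo $J$ with $\deg Q_1\le T'$. Since
\[
\frac1{1-ix_j}=\frac{z_j+1}2,\qquad\frac{x_j}{1-ix_j}=\frac{z_j-1}{2i},
\]
the function $q_1=Q_1/\Pi^{T'}$ belongs to $\C[z]_{T'\mathbf1}$. The quotient $(q-q_1)/p$ is bounded near each zero of $p$ on $\T^d$, hence on all of $\T^d$. Thus $T'\mathbf1$ is regular for $\I_p^\infty\subset\I_p^r$. Since $T'+1\le dT=2d(2dn+2)^{d-1}$, Lemma~\ref{reg} completes the proof.
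\end{proof}

\section{Examples}\label{secexamples}

\begin{example}
Suppose that near a zero, $p$ is a unit times $x^3+iy^5$ in real coordinates. There are four centers over this zero, with
\[
\mu=(3,2,1,1),\qquad a=(2,3,5,8),\qquad\rho=(0,0,0,1).
\]
The contribution to $c_2(p)$ is $\frac12(15+1)=8$. As a check, $x^\alpha y^\beta/p$ fails to be locally square integrable exactly when $5\alpha+3\beta\le11$, and this inequality has eight solutions.

For $x^2+y^2+iy^l$ with $l\ge3$ there is one center, with $\mu=a=\rho=2$. The contribution is $\frac12(4+2)=3$ for every $l$, although the intersection multiplicity with the conjugate germ is $2l$. The two branches wind in opposite directions, so the absolute values in $W$ are needed.
\end{example}

\begin{example}\label{exhyper}
We show that Theorem~\ref{thmB}(iii) is sharp for every $2<r\le\infty$. Let $L$ be the least positive integer with $L(r-2)\ge1$. For finite $r$ we have $L-1<(2L+1)/r\le L$. So $g_r(2L+1)=L-1$ in all cases. For small $\epsilon>0$, the Fej\'er--Riesz lemma gives a polynomial $b$ of degree $L$ with $b(1)=1$ and $|b(z)|^2=1-\epsilon|1-z|^{2L}$ on $\T$. Put $f=1-z_2b(z_1)$. It has no zeros in $\D^2$, it is irreducible, and it does not divide $\tilde f$ because $b$ is not a monomial. So $f$ is semi-stable.

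The only zero of $f$ on $\T^2$ is $(1,1)$. Near it the zero curve is $\theta_2=i\log b(e^{i\theta_1})$, whose first nonreal Taylor coefficient has order $2L$. So there are $2L$ centers, with $\mu_i=1$ and $a_i=i+1$. Theorem~\ref{thmA} gives $c_2(f)=L$ and $c_r(f)=L+1$.

For any $u,v\ge1$, the polynomial $p=f(z_1^u,z_2^v)$ is semi-stable of bidegree $(n,m)=(Lu,v)$. Take $(j,k)=(n-2+u,m-2+v)$. By Lemma~\ref{subst},
\[
(j-n+2)(k-m+2)=uv=c_r(p)-c_2(p).
\]
But $\lfloor(j+1)/u\rfloor\lfloor(k+1)/v\rfloor=L<c_r(f)$, so the dimension formula fails at $(j,k)$. When $r=2+1/L$, this example also attains the bound $(r-2)nm$ of Corollary~\ref{stablecor}.
\end{example}

The last example uses a chain of equations, each of which multiplies an order of vanishing by $N$. Such chains go back to Masser and Philippon and are familiar from effective \L ojasiewicz inequalities; see \cite{KollarL}. Here the chain has to be built into a polynomial with no zeros in $\D^d$.

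\begin{proof}[Proof of Theorem~\ref{thmC}(ii)]
Write $z_j=e^{i\theta_j}$. Put $\psi_1=\theta_1+\dots+\theta_d$, and $\psi_j=\theta_{j+1}$ for $2\le j\le d-2$. Then $\theta=(\theta_1,\theta_2)$ and $\psi_1,\dots,\psi_{d-2}$ are angular coordinates on $\T^d$. With $p_0$ from Section~\ref{secex}, define trigonometric polynomials
\[
s=\epsilon|p_0(z_1,z_2)|^{2N},\qquad
t=\epsilon\Bigl(\sin^{2N}\psi_{d-2}+\sum_{j=1}^{d-3}(\sin\psi_{j+1}-\sin^N\psi_j)^2\Bigr),
\]
where $\epsilon>0$ is so small that $0\le s,t\le\frac12$. As Laurent polynomials, they involve only exponents between $-2N$ and $2N$ in each variable. Put
\[
\omega=(z_1\cdots z_d)^{2N},\qquad a=1+i\omega^2s,\qquad b=\omega^3-i\omega s,\qquad f=a-\omega(1-t)b.
\]
These are polynomials, and $f$ has degree at most $10N$ in each variable.

\emph{The zeros of $f$.} On $\T^d$ we have $b=\omega^3\bar a$. By the maximum principle, $|a-1|\le\frac12$ and $|b|\le|a|$ on the closed polydisk. The polynomial $\omega(1-t)$ is not constant, so $|\omega(1-t)|<1$ in $\D^d$. Hence $f$ has no zeros in $\D^d$. On $\T^d$,
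\begin{equation}\label{ontorus}
f=2i\omega^2\bigl(s-\sin4N\psi_1\bigr)+\omega^4\bar a\,t.
\end{equation}
At a zero on $\T^d$ we have $|a|=(1-t)|a|$, so $t=0$. Then all $\sin\psi_j=0$, and \eqref{ontorus} gives $s=0$. Only finitely many points satisfy these conditions.

\emph{The vanishing of numerators.} Near $(1,\dots,1)$ we may use the analytic coordinates $(\theta,y)$, where
\[
y_1=\sin4N\psi_1-s,\qquad y_{j+1}=\sin\psi_{j+1}-\sin^N\psi_j\quad(1\le j\le d-3).
\]
On $y=0$ we get successively $\psi_j=O(|\theta|^{2N^j})$, and then $t=O(|\theta|^\kappa)$ with $\kappa=4N^{d-1}$. By \eqref{ontorus}, $f=O(|y|+|\theta|^\kappa)$ near the origin.

For $r<\infty$, put $M=1+\lceil d/r\rceil$ and $p=f^M$. Let $0\ne q\in\I_p^r$, and let $\nu$ be its order at the origin when $\theta$ has weight $1$ and $y$ has weight $\kappa$. By rescaling, for small $\delta$ and some $c>0$,
\[
\int_{|\theta|<\delta,\ |y|<\delta^\kappa}|q/p|^r\ge c\,\delta^{r(\nu-M\kappa)+2+(d-2)\kappa}.
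\]
The left side is bounded, so $\nu\ge(M-d/r)\kappa\ge\kappa$. For $r=\infty$ we use the $p$ chosen for $r=1$, and the same bound follows from $\I_p^\infty\subset\I_p^1$.

Now consider the complex curve
\[
\gamma(\tau)=\Bigl(1-i\tau,\ 1+\tau,\ 1,\dots,1,\ \frac1{(1-i\tau)(1+\tau)}\Bigr).
\]
Along $\gamma$ we have $p_0=0$ and $\psi=0$. So the Laurent polynomial $s$ and the holomorphic extensions of the $y_j$ vanish there. Therefore
\begin{equation}\label{vanish}
q(\gamma(\tau))=O(\tau^\kappa)\qquad\text{for every }q\in\I_p^r.
\end{equation}

\emph{The degree bound.} Suppose all $k_j<N^{d-1}$. For $q\in\C[z]_k$, the function
\[
((1-i\tau)(1+\tau))^{k_d}\,q(\gamma(\tau))
\]
is a polynomial of degree at most $k_1+k_2+2k_d\le\kappa-4$. Composition with $\gamma$ maps $\C[z]$ onto $\C[[\tau]]/\langle\tau^\kappa\rangle$, because it sends $z_2-1$ to $\tau$. It annihilates $\I_p^r$ by \eqref{vanish}, and it maps $\C[z]_k$ to a space of dimension less than $\kappa$. So $k$ is not regular, and \eqref{count} fails.

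By the same degree bound and \eqref{vanish}, every element of $\mcP_k^r$ vanishes identically on $\gamma$. Since $\I_p^r$ has finite codimension, $\mcP_k^r$ does not generate it.
\end{proof}

\end{document}
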